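\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fb}{\overline{\mathbb{F}}_q}

\begin{document}

\title{Counting power residues over shifted subfields without Weil's bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the asymptotic formula of Martin and Yip for power residues over shifted subfields, with their error term. The proof compares the degree of one determinant with its number of zeros, and this comparison gives both the upper and the lower bound. It uses no character sums, $L$-functions or algebraic geometry.
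\end{abstract}

\maketitle

\section{Introduction}

Let $q$ be a prime power, let $\F_q$ be the field of order $q$, and let $\Fb$ be its algebraic closure. Degrees and conjugates of elements of $\Fb$ are always taken over $\F_q$, and $k$ is a positive integer.

Given $v_1,\ldots,v_k\in\F_{q^n}$, how many $x\in\F_q$ make every difference $x-v_i$ a nonzero $d$-th power in $\F_{q^n}$? Conjugate elements impose the same condition on $x$. Martin and Yip \cite[Theorem~1.2]{MY} showed that the conditions are otherwise asymptotically independent, and used this to construct maximal cliques in generalized Paley graphs. Our aim is a simpler proof of their theorem.

\begin{thm}[Martin--Yip]\label{thm:main}
Suppose that $d\ge2$ divides $q-1$. Let $v_1,\ldots,v_k\in\F_{q^n}$ be pairwise non-conjugate, with degrees $d_1,\ldots,d_k$, and let $M$ count the $x\in\F_q$ such that $(x-v_i)^{(q^n-1)/d}=1$ for all $i$. Then
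\begin{equation}\label{eq:main}
\bigg|M-q\prod_{i=1}^k\frac{\gcd(dd_i,n)}{dd_i}\bigg|\le\bigg(\sum_{i=1}^k d_i-1\bigg)\sqrt q,
\end{equation}
except in the following two degenerate cases:
\begin{enumerate}
\item[(a)] $k=1$ and $d_1=1$;
\item[(b)] $q=3$, $k=2$, $d_1=d_2=1$, and $n$ is even.
\end{enumerate}
\end{thm}

\noindent
These exceptions are not listed in \cite{MY}, but \eqref{eq:main} is false in both, as we check in Section~\ref{sec3}. The reason is that $x=v_i$ is never a solution. Thus we prove \eqref{eq:main} in every case in which it is true. We deduce it from the following estimate, which has no exceptions.

\begin{thm}\label{thm:general}
Let $v_1,\ldots,v_k\in\Fb$ be pairwise non-conjugate, with degrees $d_1,\ldots,d_k$, and suppose that exactly $r$ of them lie in $\F_q$. Let $e_i$ be a positive divisor of $q^{d_i}-1$, and put $D=d_1+\cdots+d_k$ and $E=e_1\cdots e_k$. If $M$ counts the $x\in\F_q$ such that $(x-v_i)^{(q^{d_i}-1)/e_i}=1$ for all $i$, then
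$$
\bigg|M-\frac{q-r}{E}\bigg|\le\Big(1-\frac1E\Big)(D-1)\sqrt q.
$$
\end{thm}

\noindent
Taking $d_i=2$ and $e_i=d$ also recovers the companion result \cite[Theorem~1.3]{MY}. Theorem~\ref{thm:general} can itself be derived from Weil's bound in the form \cite[Theorem~2.1]{W97}, so our contribution is the proof.

Martin and Yip take norms, expand $M$ into character sums, and quote Weil's bound \cite[Theorem~5.41]{LN97}. Their second proof \cite[Remark~3.4]{MY} quotes another version of that bound. These reductions are short because the difficulty lies in the quoted result. Its elementary proof, due to Stepanov \cite{St69} and Schmidt \cite{Sc76}, has three stages; see \cite{B74} for Bombieri's variant and \cite[Section~18.23]{WZ26} for a recent account. An auxiliary polynomial first gives a square-root estimate, with a weak constant, over large extensions of $\F_q$. An $L$-function then expresses the character sums over these extensions as power sums of complex numbers. Finally, a lemma on power sums recovers the correct constant.

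We replace all three stages, and the reduction to character sums, by one count of the zeros of a polynomial. It gives the correct constant immediately, on both sides and for every $q$. Only linear algebra, formal power series and basic Galois theory are needed.

The closest earlier argument that we know is that of St\"ohr and Voloch \cite{SV86}, who bound the number of points on a curve using a determinant with many rows of derivatives and one Frobenius row. See \cite{AB18} for a variation, and \cite{CZ13} for another Wronskian approach to Weil's bound. We make two changes. We use many Frobenius rows, so that lower-order terms disappear in a limit and any nonzero maximal minor will do. We also use several branches of the radicals at once, which gives the lower bound.

The other ingredients are borrowed. Combining a zero estimate with Taylor expansion of a minor is Laurent's method of interpolation determinants \cite{L94}. A count like that in Lemma~\ref{lem:zeros} appears in \cite[Section~3]{FKMS}, where the case $n=1$ is bounded from above over prime fields. Proving non-vanishing by a norm follows Schmidt \cite{Sc76}, and identity~\eqref{eq:lang} is an explicit form of Lang's covering \cite{La56}. Lastly, \eqref{eq:quadratic} plays the role of the Castelnuovo--Severi inequality in Weil's proof \cite{We48}, and our limit parallels the use of large multiples of a divisor in \cite{G58}.

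\medskip

Section~\ref{sec2} contains the proof of Theorem~\ref{thm:general}, and Section~\ref{sec3} the deduction of Theorem~\ref{thm:main}. Section~\ref{sec4} has two remarks on the method.

\section{Proof of Theorem~\ref{thm:general}}\label{sec2}

From now on $x$ is an indeterminate. Let $g\in\F_q[x]$ be the product of the minimal polynomials of the $v_i$. It has degree $D$ and distinct roots, $r$ of which lie in $\F_q$. Put
$$
h_i(x)=(x-v_i)^{(q^{d_i}-1)/e_i},\qquad f_i(x)=\prod_{\nu=1}^{d_i}\big(x-v_i^{q^\nu}\big)^{q^{d_i-\nu}}.
$$
Replacing $x$ by $x^q$ in the product shifts its range to $0\le\nu\le d_i-1$, so
\begin{equation}\label{eq:lang}
f_i(x^q)=h_i(x)^{e_i}f_i(x).
\end{equation}
Let $G$ be the group of tuples $\zeta\in(\Fb^{\,*})^k$ with $\zeta_i^{e_i}=1$ for all $i$. It has order $E$, since each $e_i$ is coprime to $q$. The tuple $h(s)=(h_1(s),\ldots,h_k(s))$ lies in $G$ for exactly $q-r$ elements $s\in\F_q$, namely those with $g(s)\ne0$. For $A\subseteq G$, let $M_A$ count the $s\in\F_q$ with $h(s)\in A$. Then
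\begin{equation}\label{eq:complement}
M=M_{\{1\}}=q-r-M_{G\setminus\{1\}},
\end{equation}
so we only need upper bounds on $M_A$.

Let $K=\Fb(x)$ and let $Y$ be a second indeterminate. Adjoin to $K(Y)$ radicals $Z_1,\ldots,Z_k$ with
\begin{equation}\label{eq:Z}
Z_i^{e_i}=f_i(Y)/f_i(x).
\end{equation}
We write $Z^j=Z_1^{j_1}\cdots Z_k^{j_k}$, where always $0\le j_i<e_i$. Our first lemma is standard Kummer theory.

\begin{lem}\label{lem:kummer}
The extension $K(Y,Z_1,\ldots,Z_k)/K(Y)$ has Galois group $G$, acting by $Z_i\mapsto\zeta_iZ_i$. In particular, the $E$ monomials $Z^j$ form a basis of it.
\end{lem}

\begin{proof}
The Galois group is a subgroup of $G$. If it were proper, some homomorphism $\zeta\mapsto\zeta^j$ with $j\ne0$ would be trivial on it, and so $Z^j\in K(Y)$. Choose $i$ with $j_i\ne0$. Since $v_i$ is a simple root of $f_1\cdots f_k$, the polynomial $(Z^j)^E$ vanishes to order exactly $Ej_i/e_i$ at $Y=v_i$. This is not a multiple of $E$, a contradiction.
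\end{proof}

Next we expand the radicals around $Y=x$ and $Y=x^q$, writing $g$ for $g(x)$. The quotient $f_i(x+gT)/f_i(x)$ is a product of factors $1+Tg/(x-w)$, where $w$ is a root of $g$. As $e_i$ is coprime to $q$, the series $1+U$ has an $e_i$-th root in $1+U\F_q[[U]]$. Hence there is a series
$$
z_i(x,T)\in 1+T\,\Fb[x][[T]]\qquad\text{with}\qquad z_i(x,T)^{e_i}=f_i(x+gT)/f_i(x),
$$
in which the coefficient of $T^l$ has degree at most $l(D-1)$. Define $K$-algebra homomorphisms $\phi_\zeta$ (for $\zeta\in G$) and $\phi_*$ from $K[Y,Z_1,\ldots,Z_k]$ to $K[[T]]$ by
\begin{align*}
\phi_\zeta(Y)&=x+gT, & \phi_\zeta(Z_i)&=\zeta_i\,z_i(x,T),\\
\phi_*(Y)&=x^q+g^qT, & \phi_*(Z_i)&=h_i(x)\,z_i(x^q,T).
\end{align*}
These assignments respect \eqref{eq:Z}; for $\phi_*$, use \eqref{eq:lang} and $g(x^q)=g^q$. They are therefore well defined by Lemma~\ref{lem:kummer}.

Fix $A\subseteq G$ and put $a=|A|$. For a large integer $\mu$, set
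$$
m=\lfloor\mu\sqrt q\rfloor,\qquad b=\Big\lfloor\frac{am+\mu}{E}\Big\rfloor-C,\qquad\text{where } C=\sum_{i=1}^k\deg f_i.
$$
We shall let $\mu\to\infty$ with $q$, the $v_i$ and the $e_i$ fixed, and \emph{implied constants may depend on all of these fixed data}. For $\xi\in G\cup\{*\}$ and $l\ge0$, consider the row vector
$$
R_{\xi,l}=\big(\text{coefficient of $T^l$ in }\phi_\xi(Y^tZ^j)\big)_{(t,j)},\qquad 0\le t<b.
$$
It has $Eb$ entries, all in $\Fb[x]$. Our matrix consists of the $am$ \emph{ordinary rows} $R_{\zeta,l}$ with $\zeta\in A$ and $l<m$, and the $\mu$ \emph{Frobenius rows} $R_{*,l}$ with $l<\mu$.

\begin{lem}\label{lem:rank}
The columns of this matrix are linearly independent over $K$.
\end{lem}

\begin{proof}
Otherwise there is a nontrivial $K$-linear combination $F(Y,Z)$ of the $Y^tZ^j$ such that $T^m\mid\phi_\zeta(F)$ for all $\zeta\in A$ and $T^\mu\mid\phi_*(F)$. By Lemma~\ref{lem:kummer}, its norm $N(Y)=\prod_{\zeta\in G}F(Y,\zeta Z)$ is a nonzero element of $K[Y]$. Give $Y$ weight $1$ and $Z_i$ weight $(\deg f_i)/e_i$. Every monomial of $F$ has weight less than $b+C$, and reducing by \eqref{eq:Z} does not increase weights. Thus
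$$
\deg N<E(b+C)\le am+\mu.
$$
However, $N(x+gT)=\prod_{\zeta\in G}\phi_\zeta(F)$ is divisible by $T^{am}$, and $N(x^q+g^qT)$ is divisible by $\phi_*(F)$ and hence by $T^\mu$. So $(Y-x)^{am}(Y-x^q)^\mu$ divides $N$, a contradiction.
\end{proof}

We may therefore delete $am+\mu-Eb=O(1)$ rows to leave a square matrix with nonzero determinant $\Delta\in\Fb[x]$. This determinant vanishes to high order at the points that we wish to count.

\begin{lem}\label{lem:zeros}
If $s\in\F_q$ and $h(s)\in A$, then $\Delta$ vanishes at $s$ to order at least $m\mu-O(\mu)$.
\end{lem}

\begin{proof}
Let $\zeta=h(s)$. Since $g(s)\ne0$, the function $\tau=(x^q-x)/g$ vanishes at $s$. Put $\theta=\tau+g^{q-1}T$, so that $x+g\theta=x^q+g^qT$. In the domain $\Fb[[x-s,T]]$, the series $\zeta_iz_i(x,\theta)$ and $h_i(x)z_i(x^q,T)$ have the same $e_i$-th power $f_i(x^q+g^qT)/f_i(x)$ and the same constant term $\zeta_i\neq0$, so they are equal. Hence $\phi_*(Y^tZ^j)$ is obtained from $\phi_\zeta(Y^tZ^j)$ by substituting $\theta$ for $T$. Comparing coefficients of $T^l$ gives
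$$
R_{*,l}=g^{(q-1)l}\sum_{\lambda\ge l}\binom{\lambda}{l}\tau^{\lambda-l}R_{\zeta,\lambda},
$$
where the sum converges in $\Fb[[x-s]]$.

Insert this into every Frobenius row of $\Delta$ and expand by multilinearity. Each term now has $m+\mu-O(1)$ rows of the form $R_{\zeta,\lambda}$, counting the ordinary rows that belong to $\zeta$. In a nonzero term their indices $\lambda$ are distinct, and so have sum at least $(m+\mu)^2/2-O(\mu)$. Before the substitution, the indices of these rows had sum at most $(m^2+\mu^2)/2$. The exponent of $\tau$ in the term is the increase in this sum, which is at least $m\mu-O(\mu)$.
\end{proof}

It remains to bound the degree of $\Delta$ and to account for its zeros at the roots of $g$. Put
$$
Q=\frac{(am)^2+q\mu^2}{2E},\qquad P=\frac{am\mu}{E}.
$$

\begin{lem}\label{lem:degree}
We have
$$
\deg\Delta\le Q+qP+\frac{D-1}{2}(am^2+q\mu^2)+O(\mu).
$$
At each root $w$ of $g$, the order of $\Delta$ is at least $Q-O(\mu)$. If $w\in\F_q$, it is at least $Q+P-O(\mu)$.
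\end{lem}

\begin{proof}
Each term in the permutation expansion of $\Delta$ matches the columns $(t,j)$ with the rows. Let $\sigma$ and $\sigma_*$ be the sums of $t$ over the columns matched with ordinary rows and with Frobenius rows, respectively. Each value of $t$ occurs in $E$ columns, so the sum of $t$ over any $u$ columns is at least $\sum_{i=1}^u(i/E-1)\ge u^2/(2E)-u$. Thus, up to errors $O(\mu)$,
$$
\sigma\ge\frac{(am)^2}{2E},\qquad \sigma_*\ge\frac{\mu^2}{2E},\qquad \sigma+\sigma_*=\frac{(am+\mu)^2}{2E}.
$$
Writing $\sigma+q\sigma_*$ first as $(\sigma+\sigma_*)+(q-1)\sigma_*$ and then as $q(\sigma+\sigma_*)-(q-1)\sigma$, we get
\begin{equation}\label{eq:sigma}
Q+P-O(\mu)\le\sigma+q\sigma_*\le Q+qP+O(\mu).
\end{equation}
In column $(t,j)$, the entry of $R_{\zeta,l}$ has degree at most $t+l(D-1)$, and that of $R_{*,l}$ has degree at most $q(t+l(D-1))+O(1)$. Summing over the rows and using \eqref{eq:sigma} gives the bound on $\deg\Delta$.

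Now let $g(w)=0$. Replacing the powers $Y^t$ by any other basis $p_0,\ldots,p_{b-1}$ of their span over $\Fb$ only multiplies $\Delta$ by a nonzero constant. Moreover, in $\Fb[x][[T]]$,
$$
x-w\ \text{ divides }\ \phi_\zeta(Y-w),\qquad (x-w)^q\ \text{ divides }\ \phi_*(Y-w^q).
$$
If $w=w^q$, take $p_t=(Y-w)^t$. Each term of the determinant then has order at least $\sigma+q\sigma_*$ at $w$, and \eqref{eq:sigma} applies. If $w\ne w^q$, take $p_t=(Y-w)^t(Y-w^q)^{b-1-t}$; these form a basis because their orders at $w$ are distinct. Each term then has order at least $\sigma+q\sigma_*'$, where $\sigma_*'$ is defined like $\sigma_*$ with $b-1-t$ in place of $t$. As before $\sigma_*'\ge\mu^2/(2E)-O(\mu)$, so this order is at least $Q-O(\mu)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The polynomial $\Delta$ has at most $\deg\Delta$ zeros, counted with multiplicity. So Lemmas~\ref{lem:zeros} and~\ref{lem:degree} give
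$$
m\mu M_A+DQ+rP\le Q+qP+\frac{D-1}{2}(am^2+q\mu^2)+O(\mu),
$$
that is,
\begin{equation}\label{eq:quadratic}
m\mu\bigg(M_A-\frac{a(q-r)}{E}\bigg)\le\frac{D-1}{2E}\Big(a(E-a)m^2+(E-1)q\mu^2\Big)+O(\mu).
\end{equation}
For both $A=\{1\}$ and $A=G\setminus\{1\}$ we have $a(E-a)=E-1$. Divide by $m\mu$ and let $\mu\to\infty$. Since $m/\mu\to\sqrt q$, in both cases we obtain
$$
M_A-\frac{a(q-r)}{E}\le\Big(1-\frac1E\Big)(D-1)\sqrt q.
$$
By \eqref{eq:complement}, the first choice of $A$ gives the upper bound on $M$ and the second gives the lower bound.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec3}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $e_i=d/\gcd(d,n/d_i)=dd_i/\gcd(dd_i,n)$, so that the main term in \eqref{eq:main} is $q/E$. For $y\in\F_{q^{d_i}}^*$, the element $\omega=y^{(q^{d_i}-1)/d}$ is a $d$-th root of unity. Since $q\equiv1\pmod d$,
$$
y^{(q^n-1)/d}=\omega^{1+q^{d_i}+\cdots+q^{n-d_i}}=\omega^{n/d_i}.
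$$
This equals $1$ exactly when $\omega^{\gcd(d,n/d_i)}=y^{(q^{d_i}-1)/e_i}$ does. Hence the two theorems count the same set, and Theorem~\ref{thm:general} yields
$$
\Big|M-\frac qE\Big|\le\frac rE+\Big(1-\frac1E\Big)(D-1)\sqrt q.
$$
This proves \eqref{eq:main} whenever $r\le(D-1)\sqrt q$. As $r\le D$ and $q\ge3$, only two possibilities remain.

The first is $D=1$, which is case (a). Here $M=(q-1)/E$ and the right side of \eqref{eq:main} is $0$, so \eqref{eq:main} is false. The second is $q=3$ and $D=r=2$, which forces $d=2$ and $M\le1$. If $n$ is odd, then $E=4$ and $|M-3/4|<\sqrt3$, so \eqref{eq:main} holds. If $n$ is even, we are in case (b). Then $E=M=1$ and $|M-3|>\sqrt3$, so \eqref{eq:main} is false.
\end{proof}

\section{Remarks and open questions}\label{sec4}

\begin{rem}
In Stepanov's method, a lower bound for one class is commonly obtained by adding the upper bounds for the other $E-1$ classes. This multiplies the error term by $E-1$. Treating those classes in one determinant avoids the loss, because the zeros at the roots of $g$ make the coefficient $a(E-a)$ in \eqref{eq:quadratic} the same for $A$ and its complement.
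\end{rem}

\begin{rem}
For $q$ odd, $k=1$, $d_1\ge2$ and $e_1=2$, Theorem~\ref{thm:general} says that $\big|\sum_{s\in\F_q}\chi(g(s))\big|\le(D-1)\sqrt q$, where $\chi$ is the quadratic character and $g$ is irreducible of degree $D$. This is Weil's bound with its exact constant. We have not proved Weil's bound for a single character of arbitrary order, and Theorem~\ref{thm:main} does not need it. Can a similar determinant give that bound directly?
\end{rem}

\begin{thebibliography}{99}

\bibitem{AB18}
N.~Arakelian and H.~Borges.
Bounds for the number of points on curves over finite fields.
arXiv:1608.05039.

\bibitem{B74}
E.~Bombieri.
Counting points on curves over finite fields (d'apr\`es S.~A.~Stepanov).
In \emph{S\'eminaire Bourbaki 1972/73}, Exp.~430, Lecture Notes in Math. 383, pages 234--241. Springer, 1974.

\bibitem{CZ13}
P.~Corvaja and U.~Zannier.
Greatest common divisors of $u-1$, $v-1$ in positive characteristic and rational points on curves over finite fields.
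\emph{J. Eur. Math. Soc.}, 15:1927--1942, 2013.

\bibitem{FKMS}
M.~Forbes, N.~Kayal, R.~Mittal, and C.~Saha.
Square root bound on the least power non-residue using a Sylvester--Vandermonde determinant.
arXiv:1104.4557.

\bibitem{G58}
A.~Grothendieck.
Sur une note de Mattuck--Tate.
\emph{J. Reine Angew. Math.}, 200:208--215, 1958.

\bibitem{La56}
S.~Lang.
Sur les s\'eries $L$ d'une vari\'et\'e alg\'ebrique.
\emph{Bull. Soc. Math. France}, 84:385--407, 1956.

\bibitem{L94}
M.~Laurent.
Linear forms in two logarithms and interpolation determinants.
\emph{Acta Arith.}, 66:181--199, 1994.

\bibitem{LN97}
R.~Lidl and H.~Niederreiter.
\emph{Finite Fields}.
Cambridge University Press, second edition, 1997.

\bibitem{MY}
G.~Martin and C.~H. Yip.
Distribution of power residues over shifted subfields and maximal cliques in generalized Paley graphs.
arXiv:2403.04312.

\bibitem{Sc76}
W.~M. Schmidt.
\emph{Equations over Finite Fields: An Elementary Approach}.
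Lecture Notes in Math. 536. Springer, 1976.

\bibitem{St69}
S.~A. Stepanov.
On the number of points of a hyperelliptic curve over a finite prime field.
\emph{Izv. Akad. Nauk SSSR Ser. Mat.}, 33:1171--1181, 1969.

\bibitem{SV86}
K.-O. St\"ohr and J.~F. Voloch.
Weierstrass points and curves over finite fields.
\emph{Proc. London Math. Soc. (3)}, 52:1--19, 1986.

\bibitem{W97}
D.~Wan.
Generators and irreducible polynomials over finite fields.
\emph{Math. Comp.}, 66:1195--1212, 1997.

\bibitem{We48}
A.~Weil.
\emph{Sur les courbes alg\'ebriques et les vari\'et\'es qui s'en d\'eduisent}.
Hermann, 1948.

\bibitem{WZ26}
H.~Wu and L.~Zhu.
Finite fields: root sets, Frobenius, and algebraic structure.
arXiv:2610.36727.

\end{thebibliography}

\end{document}
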